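# A short proof of the Jang–Kwon formula for the Lusztig data of type D tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Kwon compute the Lusztig datum of a Kashiwara–Nakashima tableau of type $D_n$ using a jeu de taquin algorithm called separation. We give a short proof of their theorem, for all dominant weights and for their algorithm. We identify separation with the unique isomorphism between two components of a tensor power of the spin crystal. This removes the need to check that sliding preserves semistandardness or admissibility, is injective, or commutes with $f_n$.

## 1. Introduction

**Known results.** The crystal $\mathbf{KN}_\lambda$ of Kashiwara–Nakashima (KN) tableaux [KN] has a unique embedding, up to a shift of weight, into the crystal $\mathbf B_{\mathbf i}$ of Lusztig data [Lu]. Kwon made this embedding explicit for suitable reduced words $\mathbf i$ in type $A$ [K18a] and in types $B$ and $C$ [K18b]. Jang and Kwon did so in type $D$ [JK, Theorem 5.8]. Salisbury, Schultze and Tingley [SST] treat marginally large tableaux and a different word.

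The core of [JK] is Theorem 4.12, which says that separation is a crystal embedding. Its proof has four parts:

1. Entrywise estimates show that a slide produces semistandard columns [JK, §4.4].
2. The analysis of $\mathfrak{gl}_n$-highest elements in [JK21] shows that the algorithm can be iterated.
3. Further results of [JK21] give injectivity.
4. A nine-row table of signs and a case analysis give compatibility with $f_n$.

Some cases are referred to [K18b] and others are left to the reader. The recent extension to superalgebras [JKU] uses the same algorithm and cites [JK] for the classical case. I know of no other proof.

**What is new.** We prove the theorem without these four parts and without any lemma of [JK] or [JK21]. The spinor model is a component of a tensor power of the spin crystal. Sorting the tensor factors of its highest element gives another highest element of the same weight, and hence an isomorphism of components. We prove two facts.

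- The sorted component consists of skew tableaux, and cutting them in two is a crystal embedding (Lemma 2).
- The Jang–Kwon slides compute the isomorphism (Proposition 3). This is a calculation with one tableau in the letters $1,2,3,4$.

The passage from KN tableaux to the spinor model also needs no computation with $f_n$ (Lemma 5).

Besides basic crystal theory, we quote four background results, stated as (I)–(IV) below. They are also inputs to [JK], and none of them concerns separation. Section 6 records some misprints in [JK] that affect the statement.

## 2. Setting and statement

Let $\mathfrak g$ be of type $D_n$, $n\ge4$, with simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$. Let $\mathfrak l=\mathfrak{gl}_n$ be the Levi subalgebra on the nodes $i<n$, and put $\omega=\frac12\sum\epsilon_i$.

An *embedding* of crystals is an injection that preserves $\mathrm{wt},\varepsilon_i,\varphi_i$ and all arrows. We write $T_\xi=\{t_\xi\}$ for the crystal that shifts weights by $\xi$. We write $x\equiv y$ if an isomorphism of $\mathfrak l$-components sends $x$ to $y$. The exponent "max" means that an operator is applied as often as possible.

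We use Kashiwara's signature rule. After cancelling pairs $+\,-$, the operator $f_i$ acts at the first uncancelled $+$, and $e_i$ acts at the last uncancelled $-$.

In type $A$, semistandard tableaux of a fixed skew shape form a crystal. It can be computed from the column word (columns right to left, each read downwards) or from the row word (rows downwards, each read right to left), with the same result [vL1, §3.2].

### 2.1. Columns and canonical isomorphisms

A *column* is a subset $U$ of $\{\bar n<\dots<\bar1\}$, drawn increasing downwards. Its $i$-th entry from the bottom is $U(i)$.

The columns form the sum $\mathsf S$ of the two spin crystals, with $\mathrm{wt}\,U=\omega-\sum_{\bar i\in U}\epsilon_i$. For $i<n$, the operator $f_i$ replaces $\overline{i+1}$ by $\bar i$ when possible. The operator $f_n$ adds the domino $D=\{\bar n,\overline{n-1}\}$ when $U\cap D=\emptyset$. Thus the $n$-sign of $U$ is $+$ if $U\cap D=\emptyset$, is $-$ if $D\subseteq U$, and is absent otherwise.

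We write $(U_1,\dots,U_N)$ for $U_1\otimes\dots\otimes U_N$. In pictures **$U_1$ is the rightmost column**; [JK] lists columns in the opposite order.

Let $H_c$ consist of the $c$ smallest letters. For a sequence of *labels* $\mathbf c=(c_1,\dots,c_N)$ with $0\le c_j<n$, let $[\mathbf c]$ be the connected component of $(H_{c_1},\dots,H_{c_N})$ in $\mathsf S^{\otimes N}$.

Call $\mathbf c$ *dominant* if this element is highest. By the signature rule, this means that every initial segment has at least as many zeros as entries $\ge2$. If two dominant sequences are rearrangements of each other, their highest weights agree, so there is a unique isomorphism
$$\mathrm{can}:[\mathbf c]\longrightarrow[\mathbf c'].$$

The tensor product rule gives the following locality property.

**(L)** The middle block of any element of $[\mathbf p,\mathbf q,\mathbf r]$ lies in $[\mathbf q]$. Suppose that $(\mathbf p,\mathbf q,\mathbf r)$ and $\mathbf q$ are dominant, and that $\mathbf q'$ is a dominant rearrangement of $\mathbf q$. Then $\mathrm{can}:[\mathbf p,\mathbf q,\mathbf r]\to[\mathbf p,\mathbf q',\mathbf r]$ is the restriction of $1\otimes\mathrm{can}\otimes1$.

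Indeed, $1\otimes\mathrm{can}\otimes1$ is an isomorphism that matches the two generators.

### 2.2. Jeu de taquin

The *drop* $d(U,U')$ is the least $d\ge0$ such that
$$|U'|-d\le|U|\qquad\text{and}\qquad U'(i+d)\le U(i)\quad(1\le i\le|U'|-d).$$
These conditions say that $U'$, placed to the left of $U$ with its bottom $d$ rows lower, forms a semistandard skew tableau with $U$. They hold for every larger $d$ as well.

For $x=(U_1,\dots,U_N)$, put $d_j(x)=d(U_j,U_{j+1})$. Jeu de taquin on the two-column tableau of least drop defines an operator $F_j$, which moves one letter from $U_j$ to $U_{j+1}$. Its partial inverse is $E_j$.

**(I) Crystal skew Howe duality** ([vL2, §3]; see also [H]). There is a bijection $x\mapsto(P(x),Q(x))$ from $\mathsf S^{\otimes N}$ to the pairs of semistandard tableaux of conjugate shapes, in the alphabets $\{\bar n,\dots,\bar1\}$ and $\{1,\dots,N\}$, with these properties:

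- $Q(x)$ contains $|U_j|$ letters $j$.
- For $i<n$, the operators $e_i,f_i$ act on $P$ alone.
- The operators $E_j,F_j$ act on $Q$ alone as the usual crystal operators, and $d_j(x)=\varepsilon_j(Q(x))$.

In particular, if $x\equiv y$ in $\mathsf S^{\otimes N}$, then $P(x)=P(y)$, so $y$ is obtained from $x$ by operators $E_j,F_j$.

### 2.3. The spinor model

Let $\lambda=\sum\lambda_i\epsilon_i$ be a dominant integral weight; the $\lambda_i$ may be half-integers. Put $m=2|\lambda_n|$. Put $\zeta=0$ if $\lambda_n\ge0$, and $\zeta=1$ otherwise.

Let $n-a_1\ge\dots\ge n-a_\ell$ be the column heights of the partition $(\lambda_i-|\lambda_n|)_{i<n}$. Then $1\le a_1\le\dots\le a_\ell<n$. Put $N=m+2\ell=2\lambda_1$.

**(II) Kwon's spinor model** [K16, Proposition 4.2, Theorems 4.3–4.4]. The spinor model of $B(\lambda)$ is
$$\mathbf T_\lambda=[\zeta^m,\,0,a_1,\,0,a_2,\,\dots,\,0,a_\ell],\tag{1}$$
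where $\zeta^m$ denotes $m$ copies of $\zeta$. We use the following parts of its description.

For $(U,U')\in[0,a]$, the numbers $|U|$ and $|U'|-a$ are even and nonnegative, and $d(U,U')\in\{a,a-1\}$. The *residue* of the pair is $a-d(U,U')$.

Let $x=(U_1,U_2,U_3,U_4)\in[0,b,0,a]$ with $1\le b\le a$. Let $\eta$ be the product of the residues of $S=(U_1,U_2)$ and $T=(U_3,U_4)$. Then $x$ is *admissible*:
$$|U_3|\le|U_2|-b+2\eta,\tag{A1}$$
$$d_2(F_3^{\eta}E_1^{\max}x)=0,\tag{A2}$$
$$d_2(F_1^{\eta}E_3^{\max}x)\le a-b.\tag{A3}$$

For $x\in[1,0,a]$, number the columns $U_2,U_3,U_4$, and let $\eta$ be the residue of $(U_3,U_4)$. Admissibility then gives
$$d_2(F_3^\eta x)=0,\qquad d_2(E_3^{\max}x)\le a-1+\eta.\tag{A$'$}$$

These are conditions (i)–(iii) of [JK, Definition 3.2], written in terms of drops. In the notation used there, $E^{\max}T$ has columns ${}^{\mathtt L}T,{}^{\mathtt R}T$, and $FT$ has columns $T^{\mathtt L*},T^{\mathtt R*}$.

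### 2.4. Separation

We recall the algorithm of [JK, §4]. For $x\in[0,b,0,a]$ with $1\le b\le a$, the relation $T\triangleleft S$ of [JK, Definition 3.5] reads
$$d_2(E_3^{\max}x)\le a-b.\tag{$\triangleleft$}$$
The *slide* attached to $x$ is the operator
$$F_2^{\,b}\quad\text{if }(\triangleleft)\text{ holds},\qquad\quad E_2E_1F_2^{\,b-1}F_1\quad\text{otherwise}.\tag{2}$$

For $x=(U_2,U_3,U_4)\in[1,0,a]$, use the same test with $b=1$. The slide is then $F_2$ or $E_2$, respectively. (In [JK] a dummy column $U_1$ is added, and $E_1F_1$ cancels in (2).)

Let $x\in\mathbf T_\lambda$, with its columns labelled as in (1). If $\ell=0$, do nothing. Otherwise proceed as follows.

1. Take the windows of consecutive columns labelled $(0,a_i,0,a_{i+1})$, for $i=\ell-1,\dots,1$. If $\zeta=1$, follow them by the window $(1,0,a_1)$.
2. Read off the slide of each window from $x$, and apply these slides in the order listed. Each slide exchanges the labels of its window's columns $U_2$ and $U_3$.
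3. Set aside the last column, which has label $a_\ell$, and repeat the procedure on the other $N-1$ columns.

The labels of the remaining columns in step 3 are
$$(0^{m+1},\,0,a_1,\dots,0,a_{\ell-1})\quad\text{or}\quad(1^{m-1},\,0,1,\,0,a_1,\dots,0,a_{\ell-1}),$$
according as $\zeta=0$ or $1$. Both sequences are again of the form (1).

Call the result $\bar x$. That it is well defined is part of the theorem. Its labels form the weakly increasing rearrangement $\mathbf c_\lambda$ of the labels in (1). Let $\mu$ be the partition whose column heights are the nonzero labels.

Draw a horizontal line, and place each column labelled $c$ with exactly $c$ boxes below the line. The part above the line is the *body*, and the part below is the *tail*.

Let $\mathbf V$ be the set of semistandard tableaux in $\{\bar n,\dots,\bar 1\}$ whose shape is a Young diagram with even columns, rotated by $180^\circ$. It is an $\mathfrak l$-crystal, with $\mathrm{wt}\,\bar i=-\epsilon_i$. Define $e_n,f_n,\varepsilon_n$ on it by the signature rule, applied to its columns from right to left followed by infinitely many empty columns.

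Let $\mathbf S_\mu$ be the $\mathfrak l$-crystal of semistandard tableaux of shape $\mu$ in the same alphabet, with $\varepsilon_n=\varphi_n=-\infty$. On $\mathbf V\otimes\mathbf S_\mu$, the operators $e_n,f_n$ therefore act on the first factor.

### 2.5. KN tableaux and Lusztig data

**(III) KN tableaux** [KN, §6], rotated as in [JK]. From right to left, a tableau in $\mathbf{KN}_\lambda$ has a spin column if $m$ is odd, then $\lfloor m/2\rfloor$ columns of height $n$, then columns of heights $n-a_1,\dots,n-a_\ell$.

These columns lie in irreducible crystals with the same highest weights as $[\zeta]$, $[\zeta,\zeta]$ and $[0,a_i]$, respectively. The crystal $\mathbf{KN}_\lambda$ is the component of their tensor product generated by the product of the highest elements.

A non-spin column, read downwards, is a tensor product of letters of the vector crystal. It increases strictly in the order $1<\dots<n-1<n,\bar n<\overline{n-1}<\dots<\bar1$, except that $n$ and $\bar n$ may alternate. If it contains both $i$ and $\bar i$ with $i<n$, then at most $i$ of its letters are $\le i$ or $\ge\bar i$.

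The map $\Psi$ of [JK, §3.4] acts column by column. A spin column goes to its set of barred letters. Any other column, of height $n-a$, can be written as
$$C=C_+\otimes(\bar n\otimes n)^{\otimes j}\otimes C_-,$$
with $C_+$ unbarred and $C_-$ barred. Put $C_+^c=\{\bar i:i\notin C_+\}$, and define
$$\Psi(C)=F_1^{\,g}(C_+^c,C_-).$$
Here $g=0$ if $a=0$. Otherwise $g$ is whichever of $a,a-1$ has the parity of $|C_+^c|$.

Now let $\mathbf i$ be a reduced word for $w_0$ whose convex order begins with the roots $\epsilon_i+\epsilon_j$ $(i<j)$, listed by decreasing $j$ and then by decreasing $i$. The word $\mathbf i_0$ of [JK] continues with the roots $\epsilon_i-\epsilon_j$ in lexicographic order. Let $\mathbf B^J$ and $\mathbf B_J$ consist of the Lusztig data supported on these two sets of roots.

**(IV) Lusztig data.**

(a) Concatenation is an isomorphism $\mathbf B^J\otimes\mathbf B_J\to\mathbf B_{\mathbf i}$, where $\mathbf B_J$ is the crystal of Lusztig data for $\mathfrak l$, with $\varepsilon_n=\varphi_n=-\infty$.

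This is [JK19, Corollary 3.5] for $\mathbf i_0$. The other words differ from $\mathbf i_0$ by braid moves among the roots of $\mathfrak l$. These moves fix the $\mathbf B^J$-coordinates and act on the others by Lusztig's transition maps for $\mathfrak l$, so the statement holds for those words too.

(b) The Burge correspondence [Bu] is a crystal isomorphism $\mathbf c^J:\mathbf V\to\mathbf B^J$ [JK19, Theorem 4.6].

To compute it, delete the leftmost smallest entry $\bar j$. Undo a right-to-left column insertion, starting from the box below that entry. If $\bar i$ is ejected, record the root $\epsilon_i+\epsilon_j$. Repeat until the tableau is empty.

(c) The type $A$ Lusztig datum $\mathbf c_J$ gives an embedding $\mathbf S_\mu\to\mathbf B_J\otimes T_{\lambda-N\omega}$. For two orders of the roots of $\mathfrak l$, it is a row count [K18a, §§3.2, 5]:

- For the order by decreasing $j$ and then decreasing $i$, the coordinate at $\epsilon_i-\epsilon_j$ is the number of letters $\bar i$ in row $n-j+1$.
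- For the lexicographic order, replace each column $U$ by $\{i:\bar i\notin U\}$ and rectify. The coordinate at $\epsilon_i-\epsilon_j$ is the number of letters $j$ in row $i$ of the result.

**Theorem 1** (Jang–Kwon). *Let $\lambda$ be any dominant integral weight.*

1. *The map $\Psi:\mathbf{KN}_\lambda\to\mathbf T_\lambda$ is an isomorphism.*
2. *Separation is well defined, and $x\mapsto\bar x^{\rm body}\otimes\bar x^{\rm tail}\otimes t_{N\omega}$ is an embedding $\mathbf T_\lambda\to\mathbf V\otimes\mathbf S_\mu\otimes T_{N\omega}$.*
3. *Writing $x=\Psi(K)$, the map*
$$K\longmapsto\big(\mathbf c^J(\bar x^{\rm body}),\ \mathbf c_J(\bar x^{\rm tail})\big)\otimes t_\lambda$$
*is an embedding $\mathbf{KN}_\lambda\to\mathbf B_{\mathbf i}\otimes T_\lambda$.*

## 3. The sorted component

Write $\mathbf c_\lambda=(c_1\le\dots\le c_N)$. This sequence is dominant. For $y=(U_1,\dots,U_N)$, put $h_j=|U_j|-c_j$.

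Call $y$ *separated* if $h_1\ge\dots\ge h_N\ge0$ are even and the columns form a semistandard skew tableau when $U_j$ is placed with $c_j$ boxes below the line. Its body then lies in $\mathbf V$ and its tail in $\mathbf S_\mu$.

**Lemma 2.** *Every $y\in[\mathbf c_\lambda]$ is separated, and $y\mapsto y^{\rm body}\otimes y^{\rm tail}\otimes t_{N\omega}$ is an embedding.*

*Proof.* "Sign" means $n$-sign here. A separated element has the following property.

$(*)$ *If $h_{j-1}=h_j$ and $U_j$ has sign $+$, then $U_{j-1}$ has sign $+$.*

Indeed, either $U_{j-1}$ is empty, or its top entry is the right neighbour of the top entry of $U_j$.

The highest element is separated, and each $f_i$ with $i<n$ preserves skew tableaux of a given shape. Suppose that $y$ is separated and that $f_n$ acts on $U_j$. Then $U_j$ carries the first uncancelled $+$, so $U_{j-1}$, if it exists, does not have sign $+$. By $(*)$, either $j=1$ or $h_{j-1}\ge h_j+2$. Adding $D$ on top of $U_j$ therefore leaves a skew shape. The result is semistandard because $D$ consists of the two smallest letters. This proves the first assertion.

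The cutting map is injective and preserves weights. The row word of $y$ is that of its body followed by that of its tail. Hence the map commutes with $e_i$ and $f_i$ for $i<n$.

A column with nonempty body has the same sign as its body. By $(*)$, among the columns with empty body, those of sign $+$ come first. So for some word $w$, the signatures of $y$ and of its body are
$$w\,{-}\cdots{-}\qquad\text{and}\qquad w\,{+}{+}{+}\cdots,$$
where the displayed minus signs come from columns with empty body.

These minus signs are all cancelled. Otherwise $e_ny$ would be an element of $[\mathbf c_\lambda]$ with some $h_j<0$. Thus $y$ and its body have the same $\varepsilon_n$. If $f_ny\ne0$, then $f_n$ acts in both at the first uncancelled $+$ of $w$. Finally, $\varphi_i$ is determined by $\varepsilon_i$ and the weight. ∎

## 4. Slides are canonical isomorphisms

**Proposition 3.** *Let $1\le b\le a<n$.*

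1. *For $x\in[0,b,0,a]$, the slide is defined on $x$ and sends it to $\mathrm{can}(x)\in[0,0,b,a]$. It leaves $U_1$ unchanged.*
2. *For $x\in[1,0,a]$, the slide is defined on $x$ and sends it to $\mathrm{can}(x)\in[0,1,a]$.*

*Proof of (1).* Write $x=(U_1,\dots,U_4)$ and $y=\mathrm{can}(x)=(Y_1,\dots,Y_4)$. By Lemma 2, $y$ is separated. In particular,
$$d_1(y)=0,\qquad d_2(y)\le b,\qquad |Y_3|\equiv b\pmod 2.\tag{3}$$

**Step 1: $Y_1=U_1$.** We first show that $U_1=\emptyset$ if and only if $Y_1=\emptyset$.

If $U_1=\emptyset$, then $|U_2|=d_1(x)$. By (II), $|U_2|=b$ and $S$ has residue $0$. Then (A1) gives $U_3=\emptyset$, and so $|U_4|=a$. Since $|U_2|\ge b$ and $|U_4|\ge a$ always hold, $U_1$ is empty exactly when $x$ has $a+b$ boxes.

Because $y$ is separated, $Y_1$ is empty exactly when $y$ has $a+b$ boxes. The elements $x$ and $y$ have the same weight, and hence the same number of boxes. This proves the equivalence for every $x$ in the component.

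Now take a shortest sequence $i_1,\dots,i_r$ such that $e_{i_r}\cdots e_{i_1}$ sends one of the even columns $U_1,Y_1$ to $\emptyset$. Put $G=e_{i_r}^{\max}\cdots e_{i_1}^{\max}$.

A minus sign on the first tensor factor is never cancelled. So the first columns of $Gx$ and $Gy=\mathrm{can}(Gx)$ are $GU_1$ and $GY_1$. One of them is empty, and hence both are.

On a single column, $e_i^{\max}$ acts as $e_i$ or as the identity. By minimality of $r$, the identity never occurs here. Thus $U_1=f_{i_1}\cdots f_{i_r}\emptyset=Y_1$.

**Step 2: the tableaux $Q(x)$ and $Q(y)$.** By (L), $y$ is obtained by applying $\mathrm{can}$ to the first three columns of $x$. By (I), it is therefore obtained from $x$ by operators $E_j,F_j$ with $j\le2$. So $P(y)=P(x)$, and $Q(y)$ has the same shape and the same letters $4$ as $Q(x)$.

The two tableaux have the same letters $1$ by Step 1. Since $d_1(y)=0$, the first row of $Q(y)$ contains no $2$. Writing multiplicities as exponents, their rows are therefore
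$$Q(x)=\begin{array}{l}1^h\,2^s\,3^t\,4^p\\ 2^*\,3^k\,4^q\\ 3^u\,4^v\\ 4^*\end{array}\qquad\qquad Q(y)=\begin{array}{l}1^h\,3^{s+t}\,4^p\\ 2^*\,3^{k'}\,4^q\\ 3^u\,4^v\\ 4^*\end{array}$$
where a star denotes a multiplicity that we do not need.

For any tableau written as on the left, the signature rule on the row word gives
$$\begin{aligned}d_1&=s,\\ d_2&=\max(t,\ t+k-s),\\ d_3&=p+q+\max(0,v-k)\qquad\text{if }t=0.\end{aligned}\tag{4}$$
In particular $s\in\{b-1,b\}$, and $d_2(y)=s+t+k'$.

The operator $E_1^{\max}$ changes the letters $2$ in row 1 into letters $1$. So (A2) says that $F_3^\eta Q(x)$ has no $3$ in its first two rows. Hence
$$t+k\le\eta,\quad\text{and if }t+k=1\text{, then }F_3\text{ acts on the single }3\text{ in these rows}.\tag{5}$$

Now $|U_3|=t+k+u$ is even, and $|Y_3|=s+t+k'+u$ has the parity of $b$. So $s+t+k'$ and $b-(t+k)$ have the same parity. Both lie in $\{b-1,b\}$, by (3), (5) and $s\ge b-1$. They are therefore equal. Since $s\ge b-1$, this excludes $t=1$. We conclude that
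$$t=0,\qquad k\in\{0,1\},\qquad s+k'=b-k.$$

**Step 3: the two formulas.** Suppose that $k=0$. Then $E_2^{\,b}$ changes the $b$ letters $3$ in the first two rows of $Q(y)$ into letters $2$, which gives $Q(x)$. So $y=F_2^{\,b}x$.

Suppose that $k=1$. Then $s=b-1$ and $k'=0$. Also $F_1x\neq0$, because $\varphi_1(Q(x))=s+|U_1|-|U_2|$ is odd. Showing only the letters $\le3$ in the first two rows, we have
$$\begin{array}{l}1^h2^{b-1}\\2^*3\end{array}\xrightarrow{F_1}\begin{array}{l}1^{h-1}2^{b}\\2^*3\end{array}\xrightarrow{F_2^{\,b-1}}\begin{array}{l}1^{h-1}2\,3^{b-1}\\2^*3\end{array}\xrightarrow{E_1}\begin{array}{l}1^h3^{b-1}\\2^*3\end{array}\xrightarrow{E_2}\begin{array}{l}1^h3^{b-1}\\2^*2\end{array}$$
At the second arrow, the $3$ in row 2 cancels just one $2$ of row 1. At the last arrow, that $3$ is the last uncancelled minus sign. The result is $Q(y)$, so $y=E_2E_1F_2^{\,b-1}F_1x$.

**Step 4: $(\triangleleft)$ holds if and only if $k=0$.** If $\eta=0$, then $k=0$ by (5), and $(\triangleleft)$ is (A3).

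Let $\eta=1$, so that $s=b-1$ and $d_3(x)=a-1$. Since $t=0$, the operator $E_3^{\max}$ changes every $4$ in the first two rows into a $3$. By (4),
$$d_2(E_3^{\max}x)=\max(p,\ p+q+k-b+1).$$
Applying $F_1$ leaves the $p$ letters $3$ in row 1, so (A3) gives $p\le a-b$. Thus $(\triangleleft)$ is equivalent to
$$p+q+k\ \le\ a-1\ =\ p+q+\max(0,v-k).$$

This holds if $k=0$. If $k=1$, then by (5) the $3$ in row 2 is not cancelled by a $4$ in row 3. So $v=0$, and the inequality fails. Steps 3 and 4 together prove (1).

*Proof of (2).* Now $Q(x)$ has rows $2^*3^k4^q$, $3^u4^v$ and $4^*$, with $k=d_2(x)$. The first condition in (A′) gives (5) with $t=0$.

By (L) and (I), $y=\mathrm{can}(x)$ lies on the $F_2$-string through $x$. By Lemma 2, $d_2(y)\le1$. The first column of $y$ is even and that of $x$ is odd, so $y\ne x$. Hence $x$ and $y$ are the top two elements of the string. That is, $y=F_2x$ if $k=0$, and $y=E_2x$ if $k=1$.

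Step 4 applies with $b=1$ and $s=p=0$, using (A′) when $\eta=0$. ∎

*Example.* Take $n=5$, $b=2$, $a=4$ and $x=(\bar3\bar1,\ \bar2\bar1,\ \bar5\bar4,\ \bar5\bar3\bar2\bar1)$. The rows of $Q(x)$ are $11244/234/3/4$, so $k=1$. The rows of $Q(y)$ are then $11344/224/3/4$, and $y=(\bar3\bar1,\ \bar5\bar2,\ \bar4\bar1,\ \bar5\bar3\bar2\bar1)$. This is the slide $\mathcal S_2$ in [JK, Example 4.9].

**Corollary 4.** *Separation is well defined and equals $\mathrm{can}:\mathbf T_\lambda\to[\mathbf c_\lambda]$.*

*Proof.* We use induction on $N$. There is nothing to prove if $\ell=0$.

By (L), each window of $x$ lies in the component given by its labels, so Proposition 3 applies to it. Once chosen, its slide does not involve the window's column $U_4$. On the other columns it acts as
$$\mathrm{can}:[0,a_i,0]\to[0,0,a_i]\qquad\text{or}\qquad\mathrm{can}:[1,0]\to[0,1],$$
and it changes only $U_2$ and $U_3$.

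Consequently, when a window is reached in the prescribed order, its columns other than $U_4$ are still those of $x$. By (L), each slide acts as $\mathrm{can}$ on the whole current array.

After these slides, the first $N-1$ columns lie in the spinor model given by their new labels, again by (L). By induction, the remaining steps act as $\mathrm{can}$ on these columns, and hence on the whole array. A composite of canonical isomorphisms is canonical. ∎

## 5. Proof of the theorem

**Lemma 5.** *On each KN column crystal, $\Psi$ is the isomorphism onto the corresponding component $[\zeta]$, $[\zeta,\zeta]$ or $[0,a]$.*

*Proof.* An isomorphism $\psi$ exists because the highest weights agree. A spin column is determined by its weight, so $\psi=\Psi$ in that case.

Let $C$ be a non-spin column of height $n-a$, and put $z=(C_+^c,C_-)$. The element $\bar n\otimes n$ forms a trivial $\mathfrak l$-crystal. Complementation commutes with $e_i,f_i$ for $i<n$, and $\mathrm{wt}\,z=\mathrm{wt}\,C$. Hence $z\equiv C\equiv\psi(C)$. By (I), $\psi(C)$ lies on the $F_1$-string through $z$.

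We claim that $d_1(z)=0$. This says that, for every $i$, the column $C_-$ has at most as many letters $\ge\bar i$ as $C_+^c$. Equivalently,
$$\#\{j\le i:j\in C_+\}+\#\{j\le i:\bar j\in C_-\}\le i.$$
The inequality holds for $i=n$, since $C$ has at most $n$ letters. At the least $i<n$ where it failed, $C$ would contain both $i$ and $\bar i$, contradicting (III). This proves the claim.

Thus $\psi(C)=F_1^{\,g}z$ with $g=d_1(\psi(C))$. If $a=0$, then $g=0$ by Lemma 2 applied to $[\zeta,\zeta]$. If $a\ge1$, then (II) shows that $g\in\{a,a-1\}$ and that $|C_+^c|-g$ is even. So $\psi(C)=\Psi(C)$. ∎

*Proof of Theorem 1.* By Lemma 5, $\Psi$ is an isomorphism between the tensor products of the column crystals, and it matches the products of their highest elements. By (II) and (III), it restricts to an isomorphism $\mathbf{KN}_\lambda\to\mathbf T_\lambda$. This is part 1.

Part 2 is Corollary 4 followed by Lemma 2.

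For part 3, compose these maps with the embedding
$$\mathbf V\otimes\mathbf S_\mu\otimes T_{N\omega}\longrightarrow\mathbf B^J\otimes\mathbf B_J\otimes T_\lambda\cong\mathbf B_{\mathbf i}\otimes T_\lambda$$
given by (IV). ∎

## 6. Notes on the printed statement and on sources

The maps above are those of the arXiv text of [JK], with the following corrections.

1. The weight shift is printed as $(\lambda,\omega)\,\omega$. Preservation of weights forces $N\omega$.

2. The parity rule printed for $\Psi$ uses the height $n-a$ in place of $a$. The two rules agree for even $n$. For odd $n$, only the rule used here lands in $[0,a]$, and it is the rule followed in [JK, Example 5.9].

3. The slides in [JK, §4.3] are printed in the order opposite to that of §4.2, and the recursion is printed with the base case "$n\le3$". We use the order of §4.2 throughout and continue until no tail remains to be moved, as in [JK, Examples 4.3 and 4.9].

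4. The text of [JK] pairs the first row count in (IV)(c) with the lexicographic order, and these do not match. Take $\mu=(1)$ and the tableau $\overline{n-2}=f_{n-2}f_{n-1}\bar n$. That row count gives the single root $\epsilon_{n-2}-\epsilon_n$, whereas the lexicographic Lusztig datum consists of $\alpha_{n-2}$ and $\alpha_{n-1}$. One must change either the order or the count. Theorem 1 covers both choices.

The use of the bicrystal (I) in this problem is due to Kwon [K18b]. Step 1 of Proposition 3 is modelled on the behaviour of the initial direction of a Littelmann path under $e_i^{\max}$ [Li].
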